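\documentclass[a4paper,10pt]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}[1]{\mathcal{M}_{#1}}
\newcommand{\Mbar}[1]{\overline{\mathcal{M}}_{#1}}
\newcommand{\Mo}{\mathcal{M}^{\circ}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\phi}{\varphi}
\newcommand{\linsys}[1]{\lvert #1 \rvert}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\PGL}{PGL}

\title[The final log canonical model of $\Mbar{6}$ via invariants]
{The final log canonical model of $\Mbar{6}$ via invariants of plane sextics}
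\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\"uller proved that the last non-trivial log canonical model of $\Mbar{6}$ is
the space of quadric sections of the quintic del Pezzo surface modulo
automorphisms. We give a short proof, which identifies the log canonical rings
with rings of invariants by counting the weights of the substitution $z
\mapsto tz$ on plane cubics and sextics. The same count shows that the moving
slope of $\Mbar{6}$ is $102/13$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Let $S$ be the blowup of the complex projective plane at four points in
general position. This is the smooth quintic del Pezzo surface, and $\Aut(S)$
is the symmetric group $\mathfrak{S}_5$. A general canonical curve of genus
$6$ lies on exactly one anticanonically embedded copy of $S$, on which it is
cut out by a quadric (see \cite{bib:shepherd-barron}). One therefore has a
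birational map
\begin{equation*}
\phi\colon \Mbar{6} \dashrightarrow X_6 := \linsys{-2K_S}/\Aut(S).
\end{equation*}

The moduli stack $\Mbar{6}$ has canonical class $13\lambda - 2\delta$, where
$\delta = \delta_0 + \dots + \delta_3$ is the class of the boundary (see
\cite{bib:harris-mumford}). For rational $\alpha \in [0,1]$, its log canonical
model is
\begin{equation*}
\Mbar{6}(\alpha) = \Proj \bigoplus_{n \geq 0} H^0\big(\Mbar{6},\,
nm(13\lambda - (2-\alpha)\delta)\big),
\end{equation*}
where $m$ is any positive integer with $m\alpha \in \mathbb{Z}$. M\"uller
\cite{bib:mueller} proved that this is $X_6$ when $16/47 < \alpha \leq
35/102$, a point when $\alpha = 16/47$, and empty for smaller $\alpha$. He
also showed that the moving slope of $\Mbar{6}$ is at most $102/13$. Following
Fedorchuk's treatment of genus $4$ in \cite{bib:fedorchuk-four}, he finds the
images under $\phi$ of $\Delta_1$, $\Delta_2$, $\Delta_3$ and the
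Gieseker-Petri divisor, and then computes $\phi^*\O(1)$ from five test
families. The space $X_6$ has since been recovered by Fedorchuk
\cite{bib:fedorchuk-syzygies} from the GIT of syzygy points, and by Zhao
\cite{bib:zhao} from K-moduli of pairs. Both of these works rest on an
analysis of stability, and both also describe models with $\alpha > 35/102$.

The purpose of this note is to prove M\"uller's theorem by computing the
section rings directly. A rational section $\sigma$ of $a\lambda - b\delta$
amounts to an invariant rational function $P_\sigma$ of degree $6a - 47b$ on
$H^0(S, -2K_S)$, and the task is to show that $\sigma$ has no poles if
$P_\sigma$ is a polynomial. In Section \ref{sec:invariants} we let three of
the four points become collinear as a parameter $t$ tends to $0$. On the
resulting family of plane sextics $F$, the section is given by
\begin{equation*}
t^{102b - 13a}\, P_\sigma\big(F(x,y,tz)\big).
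\end{equation*}
For $13a \leq 102b$ this leaves only $\Delta_1$, $\Delta_2$ and $\Delta_3$ as
possible poles, and in Section \ref{sec:pencils} three standard pencils
exclude these. Section \ref{sec:models} deduces the moving slope (Proposition
\ref{prop:slope}) and M\"uller's theorem (Proposition \ref{prop:main}). The
proof uses no stable reduction, limit linear series or stability analysis, and
it does not need the class of the Gieseker-Petri divisor. It neither uses nor
recovers M\"uller's description of $\phi$ and $\phi^*\O(1)$ along $\Delta_1$,
$\Delta_2$ and $\Delta_3$.

Several ideas are borrowed. The passage between modular forms and invariants
through an explicit basis of differentials is classical; see
\cite{bib:igusa}, and \cite{bib:clery-faber-van-der-geer} for plane quartics.
Reading off critical values of $\alpha$ from $\mathbb{G}_m$-weights on
determinant lines is the method of Alper, Fedorchuk and Smyth
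\cite{bib:alper-fedorchuk-smyth}. Our degeneration of $S$ occurs in M\"uller's
fifth test family, and the $\mathbb{G}_m$-action on its limit is responsible
for the first wall in \cite{bib:zhao}. The argument of Section
\ref{sec:pencils} is that of Farkas and Popa \cite[Section
2]{bib:farkas-popa}, with rational surfaces in place of K3 surfaces.

\section{Extending invariants in codimension 1}
\label{sec:invariants}

In this section we determine the sections of $a\lambda - b\delta$ over the
open substack $\Mo := \Mbar{6} \setminus (\Delta_1 \cup \Delta_2 \cup
\Delta_3)$, for $13a \leq 102b$. Besides the birationality of $\phi$, we use
three classical facts.
\begin{itemize}
\item[(A)] A smooth curve of genus $6$ that is not hyperelliptic, trigonal,
bielliptic or a plane quintic is birational to a plane sextic having only
double points (see \cite[Chapter V, Exercises A]{bib:acgh} or
\cite[Section 1]{bib:artebani-kondo}). The four excluded loci have dimensions
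$11$, $13$, $10$ and $12$.
\item[(B)] The line bundle $\lambda_2$ on $\Mbar{6}$ with fibers $\det H^0(C,
\omega_C^2)$ is isomorphic to $13\lambda - \delta$ (see \cite[Theorem
5.10]{bib:mumford}). We fix such an isomorphism.
\item[(C)] Let $\linsys{C}$ be a very ample system of genus $g$ curves on a
smooth surface $Y$. In a general pencil, every singular member has one node
and no other singularity. By a count of topological Euler characteristics,
there are $e(Y) + C^2 + 4g - 4$ such members.
\end{itemize}

For $t \in \A^1$, let $S_t$ be the blowup of $\P^2$ at the points
\begin{equation*}
[1:0:0],\quad [0:1:0],\quad [0:0:1],\quad [1:1:t],
\end{equation*}
and take $S = S_1$. For $t = 0$, three of the points lie on the line $z = 0$.
For $k = 1, 2$ put $W_k(t) := H^0(S_t, -kK_{S_t})$, and write $W := W_2(1)$.
Since $-K_{S_t}$ is nef and big for every $t$, Riemann-Roch and vanishing show
that the spaces $W_1(t)$ and $W_2(t)$ form vector bundles of ranks $6$ and
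$16$ over $\A^1$.

We identify $W_k(t)$ with the space of forms $G(x,y,z)$ of degree $3k$ having
multiplicity at least $k$ at the four points, by means of $G \mapsto
G\,\Omega^{-k}$, where $\Omega = x\,dy \wedge dz + y\,dz \wedge dx + z\,dx
\wedge dy$. For $t \neq 0$, the map $[x:y:z] \mapsto [x:y:tz]$ lifts to an
isomorphism $\tau_t\colon S \to S_t$. The substitution multiplies $\Omega$ by
$t$, so
\begin{equation}
\label{eq:pullback}
\tau_t^* G = t^{-k}\, G(x,y,tz) \qquad \text{for } G \in W_k(t).
\end{equation}

Let $T$ be the set of pairs $(t,F)$ such that $F \in W_2(t)$ cuts out an
irreducible curve on $S_t$ with at worst nodes. It is open in the total space
of a vector bundle, hence smooth and irreducible. The curves have arithmetic
genus $6$, so they define a morphism
\begin{equation*}
f\colon T \to \Mo.
\end{equation*}
We denote by $U \subseteq W$ the fiber of $T$ over $t = 1$.

\begin{lemma}
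\label{lem:cover}
The complement of $U$ in $W$ has codimension at least $2$, and $f(U)$ is an
open set meeting $\Delta_0$. The image $f(T)$ contains the general point of
every prime divisor of $\Mo$.
\end{lemma}
\begin{proof}
By (C), a general pencil in $\linsys{-2K_S}$ has $47$ singular members, each
with one node. They are irreducible, because a separating node of $C$ would be
a base point of the very ample sheaf $\omega_C = \O_C(-K_S)$. So $W \setminus
U$ contains no divisor, and $f(U)$ meets $\Delta_0$.

For a curve $C$ defined by an element of $U$, the Kodaira-Spencer map is the
second arrow of the exact sequence
\begin{equation*}
H^0(T_S|_C) \to H^0(\O_C(C)) \to \Ext^1(\Omega_C, \O_C).
\end{equation*}
The surface $S$ is rigid and has no vector fields. As $T_S(-C) \cong
\Omega^1_S(K_S)$, Serre duality gives $h^1(T_S(-C)) = h^1(T_S) = 0$, and
therefore $H^0(T_S|_C) = 0$. The Kodaira-Spencer map is thus an injection
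between spaces of dimension $15$. Hence $f|_U$ is smooth, and its image is
open.

It remains to see that the smooth curves outside $f(T)$ depend on at most $13$
moduli. By (A) we need only consider smooth curves $C \in \linsys{-2K_Y}$,
where $Y$ is the blowup of $\P^2$ at four possibly infinitely near points.
Here $-K_Y$ is nef and big, since $C$ is irreducible with $C^2 = 20$, so $\dim
\linsys{-2K_Y} = 15$. The group $\PGL_3$ acts on the pairs (configuration,
curve) with finite stabilizers, as these embed in $\Aut(C)$. An invariant
family of configurations of dimension $n$ thus accounts for at most $n + 15 -
8$ moduli, and we may discard those with $n \leq 6$. In the $8$-dimensional
space of all configurations, this leaves three types:
\begin{itemize}
\item four points in general position, where $Y \cong S$;
\item four distinct points, exactly three of them collinear, where $Y \cong
S_0$;
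\item three non-collinear points $q_1, q_2, q_3$ and a general point
infinitely near $q_1$.
\end{itemize}
In the last case, the quadratic transformation centered at $q_1, q_2, q_3$
turns the exceptional curve over $q_1$ into the line through two of the new
base points, so again $Y \cong S_0$. In all three cases $C$ lies in $f(T)$.
\end{proof}

The following computation is the source of the number $35/102$.

\begin{lemma}
\label{lem:weights}
The line bundles $\det W_1(t)$ and $\det W_2(t)$ on $\A^1$ have nowhere
vanishing sections $u_1$ and $u_2$ such that for $t \neq 0$,
\begin{equation*}
\tau_t^* u_1(t) = t\, u_1(1), \qquad \tau_t^* u_2(t) = t^5\, u_2(1).
\end{equation*}
\end{lemma}
\begin{proof}
By the leading term of a form $\sum_j z^j g_j(x,y)$ we mean the non-zero
summand with the largest $j$. Choose a basis $(G_i)$ of $W_k(1)$ with linearly
independent leading terms, let $j_i = \deg_z G_i$, and put
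\begin{equation*}
G_{i,t} := t^{j_i}\, G_i(x,y,z/t).
\end{equation*}
These forms are polynomial in $t$, and they are a basis of $W_k(t)$ for $t
\neq 0$. At $t = 0$ they become the leading terms, which lie in $W_k(0)$ by
semicontinuity of multiplicity and so are again a basis. Let $u_k(t) :=
\bigwedge_i G_{i,t}$. By \eqref{eq:pullback} we have $\tau_t^* G_{i,t} =
t^{j_i - k} G_i$, so the exponent we are looking for is $\sum_i (j_i - k)$.

The number of indices $i$ with $j_i = j$ is the dimension of the space of
binary forms $g$ of degree $3k - j$ with $z^j g(x,y) \in W_k(0)$. The point
$[0:0:1]$ imposes the condition $j \leq 2k$. The three collinear points impose
that $(xy(x-y))^{k-j}$ divides $g$ if $j < k$, and nothing otherwise. The
dimensions are therefore as follows:
\begin{equation*}
\begin{array}{c|ccccc}
j & 0 & 1 & 2 & 3 & 4 \\
\hline
k = 1 & 1 & 3 & 2 & 0 & 0 \\
k = 2 & 1 & 3 & 5 & 4 & 3
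\end{array}
\end{equation*}
The two exponents are $-1 + 0 + 2 = 1$ and $-2 - 3 + 0 + 4 + 6 = 5$.
\end{proof}

We use these sections to trivialize $f^*\lambda$ and $f^*\lambda_2$. Let
$(t,F) \in T$ define the curve $C$. The residue map $\rho_F\colon G \mapsto
\Res_C(G/F)$ is an isomorphism $\O_C(-K_{S_t}) \to \omega_C$. Since
$H^0(K_{S_t})$, $H^1(K_{S_t})$ and $H^1(\O_{S_t})$ vanish, $\rho_F$ and its
square induce isomorphisms
\begin{equation*}
W_1(t) \cong H^0(\omega_C), \qquad W_2(t)/\CC F \cong H^0(\omega_C^2).
\end{equation*}
Taking determinants, with $F$ as the basis of $\CC F$, we obtain
\begin{equation}
\label{eq:determinants}
\det W_1(t) \xrightarrow{\ \sim\ } \det H^0(\omega_C), \qquad
\det W_2(t) \xrightarrow{\ \sim\ } \det H^0(\omega_C^2).
\end{equation}
These maps vary algebraically over $T$ and are compatible with isomorphisms of
pairs $(S_t, F)$. As $\rho_{cF} = c^{-1}\rho_F$, replacing $F$ by $cF$
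multiplies the first by $c^{-6}$ and the second by $c^{-2 \cdot 15 - 1} =
c^{-31}$.

Now let $a$ and $b$ be even integers. By (B),
\begin{equation*}
L := a\lambda - b\delta = (a - 13b)\lambda + b\lambda_2,
\end{equation*}
so $u := u_1^{a - 13b} u_2^{b}$ trivializes $f^*L$ by way of
\eqref{eq:determinants}. For a rational section $\sigma$ of $L$, define
rational functions $\hat\sigma$ on $T$ and $P_\sigma$ on $W$ by
\begin{equation*}
f^*\sigma = \hat\sigma \cdot u, \qquad P_\sigma(F) := \hat\sigma(1,F).
\end{equation*}
This makes sense because $f|_U$ is dominant, and it is compatible with
products of sections.

\begin{proposition}
\label{prop:formula}
The assignment $\sigma \mapsto P_\sigma$ is a bijection from the rational
sections of $L$ to the $\Aut(S)$-invariant rational functions on $W$ that are
homogeneous of degree $6a - 47b$. It satisfies
\begin{equation}
\label{eq:formula}
\hat\sigma(t,F) = t^{102b - 13a}\, P_\sigma\big(F(x,y,tz)\big).
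\end{equation}
If $13a \leq 102b$, then $\sigma$ is regular on $\Mo$ if and only if
$P_\sigma$ is a polynomial.
\end{proposition}
\begin{proof}
Since $F$ and $cF$ define the same curve, $\hat\sigma$ is homogeneous in $F$
of degree $6(a - 13b) + 31b = 6a - 47b$. The group $\mathfrak{S}_5$ can act on
the lines $\det W_k(1)$ only by signs. As $a$ and $b$ are even it fixes
$u(1)$, so $P_\sigma$ is invariant. The source of $\sigma \mapsto P_\sigma$ is
a one-dimensional vector space over the function field of $\Mbar{6}$, and the
target is one over the function field of $X_6$. These fields are identified by
$\phi$, and the map is linear and non-zero. Hence it is bijective.

For $t \neq 0$, the map $\tau_t$ is an isomorphism of pairs $(S, \tau_t^*F)
\to (S_t, F)$, so
\begin{equation*}
\hat\sigma(t,F)\, \tau_t^* u(t) = P_\sigma(\tau_t^* F)\, u(1).
\end{equation*}
Lemma \ref{lem:weights} gives $\tau_t^* u(t) = t^{(a - 13b) + 5b}\, u(1)$, and
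$\tau_t^*F = t^{-2} F(x,y,tz)$ by \eqref{eq:pullback}. This proves
\eqref{eq:formula}, the exponent being
\begin{equation*}
-(a - 8b) - 2(6a - 47b) = 102b - 13a.
\end{equation*}

If $\sigma$ is regular on $\Mo$, then $P_\sigma$ is regular on $U$, and so it
is a polynomial by Lemma \ref{lem:cover}. Conversely, let $P_\sigma$ be a
polynomial and $13a \leq 102b$. The form $F(x,y,tz)$ lies in $W$ for $t \neq
0$, hence for all $(t,F) \in T$, and \eqref{eq:formula} shows that $f^*\sigma$
is regular on $T$. Suppose $\sigma$ had a pole along a prime divisor of $\Mo$.
Then $\sigma^{-1}$ would be regular and zero at a general point of that
divisor. By Lemma \ref{lem:cover} this point has a preimage in $T$, and there
$f^*\sigma \cdot f^*\sigma^{-1} = 1$ would vanish, which is absurd.
\end{proof}

\section{Test pencils}
\label{sec:pencils}

To pass from $\Mo$ to $\Mbar{6}$, we cover each of the remaining boundary
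divisors by curves on which $L$ has non-positive degree.

\begin{lemma}
\label{lem:pencils}
For $i = 1, 2, 3$, a general point of $\Delta_i$ lies on a family $B_i$ of
stable curves over $\P^1$ with
\begin{equation*}
B_i \cdot \lambda = i, \quad B_i \cdot \delta_0 = n_i, \quad B_i \cdot
\delta_i = -1, \quad B_i \cdot \delta_j = 0 \ \text{ for } j \neq 0, i,
\end{equation*}
where $(n_1, n_2, n_3) = (12, 20, 27)$.
\end{lemma}
\begin{proof}
Take a general pencil of plane cubics, of curves of type $(2,3)$ on $\P^1
\times \P^1$, or of plane quartics, respectively, and blow up its base points.
One of the exceptional curves gives a section of self-intersection $-1$, along
which we attach a fixed general pointed curve of genus $6 - i$. A general
pointed curve of genus $i$ is a general member of the linear system with a
general point on it, and it spans such a pencil together with a second general
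member through that point. So the resulting families $B_i$ pass through a
general point of $\Delta_i$.

The singular members of the pencil have a single node by (C). They are
irreducible, since in any splitting of one of the three classes into two
non-zero effective classes, the parts have intersection number at least $2$.
This gives the intersection numbers with $\delta_1$, $\delta_2$ and
$\delta_3$. The count in (C) gives $n_1 = 3 + 9 + 0$, $n_2 = 4 + 12 + 4$ and
$n_3 = 3 + 16 + 8$. Finally, the total space $Y$ of the pencil is rational, so
$B_i \cdot \lambda = \chi(\O_Y) + i - 1 = i$.
\end{proof}

\begin{lemma}
\label{lem:extension}
If $b > 0$ and $a/b \leq 26/3$, then every section of $L = a\lambda - b\delta$
over $\Mo$ extends to $\Mbar{6}$.
\end{lemma}
\begin{proof}
The divisor on $\Mbar{6}$ of a non-zero section has the form $Z + \sum_{i=1}^3
m_i \Delta_i$, where $Z$ is effective and contains none of $\Delta_1$,
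$\Delta_2$, $\Delta_3$. By Lemma \ref{lem:pencils} we can choose $B_i
\not\subseteq Z$, and then
\begin{equation*}
m_i = B_i \cdot Z - B_i \cdot L \geq -B_i \cdot L.
\end{equation*}
For $i = 1, 2, 3$ the right hand side equals $11b - a$, $19b - 2a$ and $26b -
3a$. All three numbers are non-negative.
\end{proof}

\section{The moving slope and the final model}
\label{sec:models}

Let $R = \bigoplus_d R_d$ be the ring of $\Aut(S)$-invariant polynomials on
$W$, so that $X_6 = \Proj R$ and $R_d = 0$ for $d < 0$. Since $102/13 < 26/3$,
Proposition \ref{prop:formula} and Lemma \ref{lem:extension} give isomorphisms
\begin{equation}
\label{eq:rings}
H^0(\Mbar{6},\, a\lambda - b\delta) \xrightarrow{\ \sim\ } R_{6a - 47b},
\qquad \sigma \mapsto P_\sigma,
\end{equation}
for all even $a$ and $b$ with $b > 0$ and $13a \leq 102b$. They are compatible
with multiplication.

Recall that the slope of a class $a\lambda - \sum b_i\delta_i$ is $a/\min b_i$
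if all $b_i$ are positive, and $\infty$ otherwise. The moving slope
$s'(\Mbar{6})$ is the infimum of the slopes of non-empty linear systems
without fixed components.

\begin{proposition}
\label{prop:slope}
We have $s'(\Mbar{6}) = 102/13$.
\end{proposition}
\begin{proof}
Take $(a,b) = 120 \cdot (102, 13)$, so that $6a - 47b = 120$ and the exponent
in \eqref{eq:formula} is $0$. For $(t,F) \in T$ the vector $F(x,y,tz) \in W$
is non-zero, because the curve is irreducible and so $z$ does not divide $F$.
The product of the $120$ translates of a general linear form on $W$ is an
element of $R_{120}$ that does not vanish at this vector. Thus
$\linsys{a\lambda - b\delta}$ has no base point on $f(T)$, and by Lemma
\ref{lem:cover} its fixed part is supported on $\Delta_1 \cup \Delta_2 \cup
\Delta_3$. Removing the fixed part does not change the slope, so $s'(\Mbar{6})
\leq 102/13$.

Next let $\sigma_0$ be the section of $94\lambda - 12\delta$ with
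$P_{\sigma_0} = 1$. By \eqref{eq:formula} we have $\hat\sigma_0 = t^2$. The
system $\linsys{-2K_{S_0}}$ is base point free and big, so it has smooth
irreducible members, and $\sigma_0$ vanishes at these. Let $E \subseteq \Mo$
be a component of the zero divisor of $\sigma_0$. By Lemma \ref{lem:cover}, we
have $E \neq \Delta_0$, and a general point of $E$ is of the form $f(0,F)$.

If $D = a\lambda - \sum b_i\delta_i$ has slope less than $102/13$, put $b =
\min b_i$. The square of any section of $D$, multiplied by equations of
boundary divisors, is a section of $2a\lambda - 2b\delta$. For this class the
exponent in \eqref{eq:formula} is positive, so the section vanishes on $E$.
Hence $E$ is a fixed component of $\linsys{D}$.
\end{proof}

\begin{remark}
The statement in \cite{bib:mueller} is $47/6 \leq s'(\Mbar{6}) \leq 102/13$.
We claim no novelty for the equality, which can also be extracted from the
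results of that paper. The divisor $E$ above is the Gieseker-Petri divisor.
Its contraction by $\phi$ to a point is visible in the table of Lemma
\ref{lem:weights}: for every $F \in W_2(0)$, the form $F(x,y,0)$ is a scalar
multiple of $x^2y^2(x-y)^2$.
\end{remark}

\begin{proposition}[M\"uller]
\label{prop:main}
If $16/47 < \alpha \leq 35/102$, then $\Mbar{6}(\alpha) \cong X_6$, and the
natural map $\Mbar{6} \dashrightarrow \Mbar{6}(\alpha)$ is $\phi$. The space
$\Mbar{6}(16/47)$ is a point, and $\Mbar{6}(\alpha) = \emptyset$ if $\alpha <
16/47$.
\end{proposition}
\begin{proof}
Let $\alpha \leq 35/102$, and choose an integer $m > 0$ such that $a = 13m$
and $b = (2 - \alpha)m$ are even integers. Then
\begin{equation*}
102b - 13a = m(35 - 102\alpha) \geq 0, \qquad d := 6a - 47b = m(47\alpha -
16).
\end{equation*}
By \eqref{eq:rings}, there is an isomorphism of graded rings
\begin{equation*}
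\bigoplus_{n \geq 0} H^0\big(\Mbar{6},\, nm(13\lambda - (2-\alpha)\delta)\big)
\cong \bigoplus_{n \geq 0} R_{nd}.
\end{equation*}
For $d > 0$ the right hand side is a Veronese subring of $R$, so its $\Proj$
is $X_6$. The induced map is $\phi$, because a ratio $\sigma/\sigma'$ of
sections is the pullback of $P_\sigma/P_{\sigma'}$ under $\phi$. For $d = 0$
we get a polynomial ring in one variable, whose $\Proj$ is a point. For $d <
0$ the ring vanishes in positive degrees, and its $\Proj$ is empty.
\end{proof}

\end{document}
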